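\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mn}{\medskip\noindent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Expectation-thresholds versus random restrictions}
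\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strengthening the fractional expectation-threshold theorem of Frankston, Kahn, Narayanan and Park, we show that if $\f$ is any increasing family on a finite set $X$ and $\sigma\gg q_f(\f)\log\ell(\f)$, then the restriction of $\f$ to a $\sigma$-random subset of $X$ typically has fractional expectation-threshold $(1+o(1))q_f(\f)/\sigma$. Thus spread measures pass to random subsets with asymptotically no loss, and the logarithm is needed only to say when this starts to happen. As consequences we prove Ortega's lower tail conjecture for hypergraphs of bounded cover weight, and find optimally spread perfect matchings, spanning trees and Latin squares in sparse random hosts. The proof replaces the usual encoding argument by a coupling and a hypercontractive inequality.
\end{abstract}
\maketitle

\section{Introduction}

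The purpose of this paper is to determine what a random restriction does to the fractional expectation-threshold of an increasing family. Let $\f$ be such a family on a finite set $X$. We write $q_f(\f)$ for its fractional expectation-threshold (defined below) and $\ell(\f)$ for the larger of $2$ and the maximum size of a minimal member. For $W\sub X$ we set $\f|_W=\{A\in\f:A\sub W\}$, and $X_\sigma$ is the random set containing each element of $X$ independently with probability $\sigma$.

\begin{theorem}\label{main}
There is a universal $K$ for which the following holds. Let $\f\ne\emptyset,2^X$ be increasing, let $\eps\in(0,1]$, and suppose
\[
K\eps^{-8}q_f(\f)\log\ell(\f)\le\sigma\le1 .
\]
Then, with $W=X_\sigma$ and $q=q_f(\f)/\sigma$,
\begin{align}
\pr\big(q_f(\f|_W)>(1+\eps)q\big)&\le\exp[-\eps^8/(Kq)],\label{upper}\\
\pr\big(q_f(\f|_W)<(1-\eps)q\big)&\le 2q/\eps^3.\label{lower}
\end{align}
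\end{theorem}

\noindent
So $q_f(\f|_W)\sim q_f(\f)/\sigma$ in probability whenever $\sigma\gg q_f(\f)\log\ell(\f)$. The content is in \eqref{upper}; inequality \eqref{lower} is a short variance calculation.

The theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} says that for $\sigma$ in this range (with $\eps=1$) the family $\f|_W$ is likely to be \emph{nonempty}. Theorem~\ref{main} contains this, since the empty family has $q_f=1$. It adds that, as far as first moment obstructions can tell, $\f|_W$ is then already a faithfully rescaled copy of $\f$. This is so even for obstructions designed after $W$ has been seen.

\mn
\textbf{Thresholds.}
The \emph{threshold} $p_c(\f)$ is the $p$ at which $\pr(X_p\in\f)=1/2$. A \emph{fractional cover} of $\f$ is a function $g:2^X\to[0,\infty)$ with $\sum_{S\sub A}g(S)\ge1$ for each $A\in\f$, and its \emph{$p$-weight} is $\sum_Sg(S)p^{|S|}$. Then $q_f(\f)$ is the largest $p\in[0,1]$ for which some fractional cover has $p$-weight at most $1/2$. The \emph{expectation-threshold} $q(\f)$ is defined in the same way with $g$ required to be $\{0,1\}$-valued.

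One always has $q(\f)\le q_f(\f)\le p_c(\f)$. Kahn and Kalai~\cite{KK} and Talagrand~\cite{Tal} conjectured that $p_c$ exceeds these lower bounds by at most a logarithmic factor. This was proved for $q_f$ in~\cite{FKNP}, following~\cite{ALWZ}, and for $q$ by Park and Pham~\cite{PP}. Recently OpenAI~\cite{OAI} proved Talagrand's further conjecture that
\begin{equation}\label{rounding}
q_f(\f)\le C'q(\f)\quad\text{for a universal $C'$.}
\end{equation}
(We use \eqref{rounding} only in deriving Corollary~\ref{COrtega}.)

Since a $q$-random subset of $X_\sigma$ is a copy of $X_{q\sigma}$, these results give
\begin{equation}\label{old}
q_f(\f|_W)\le p_c(\f|_W)=O\big(q_f(\f)\log\ell(\f)/\sigma\big)
\end{equation}
for typical $W$. The logarithm is in general necessary in the second step, so it cannot be removed by arguing through thresholds.

\mn
\textbf{Lower tails.}
That it should nonetheless be removable was conjectured by Ortega~\cite{Ortega}. A hypergraph $\h$ on $X$ is \emph{$\ell$-bounded} if its edges have size at most $\ell$, and $\h[W]$ consists of the edges contained in $W$. For $\h$ with no empty edge, $\tau_p(\h)$ is the minimum of $\sum_{G\in\g}p^{|G|}$ over collections $\g$ of nonempty sets such that every edge contains a member of $\g$. The following is \cite[Conjecture~1.4]{Ortega}.

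\begin{conjecture}\label{Ortega}
There is a universal $C$ such that if $\ell\ge2$, $\h$ is $\ell$-bounded and $0<Cp\le q\le1/(4\log\ell)$, then
\[
\pr\big(\tau_q(\h[X_{Cp/q}])\le\tau_p(\h)\big)\le\exp[-\tau_p(\h)/q].
\]
\end{conjecture}

This is a lower tail version of the Campos--Samotij--Cheng conjecture, which concerns the probability that $\h[X_\sigma]$ is empty and grew out of work on hypergraph containers~\cite{CS}. (As reported in~\cite{Ortega}, Han and Zhan have announced a proof of that conjecture.) Ortega proves the inequality of Conjecture~\ref{Ortega} with $C$ replaced by $O(\log\ell\log|X|)$. We remove both logarithms when $\tau_p(\h)$ is bounded, which is the regime of the Kahn--Kalai conjecture.

\begin{corollary}\label{COrtega}
Conjecture~\ref{Ortega} holds for all $\h$ and $p$ with $\tau_p(\h)\le1$. In general it holds with $C$ replaced by $C\max\{1,\tau_p(\h)\}$.
\end{corollary}

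\noindent
We do not prove the conjecture for unbounded $\tau_p(\h)$; see Section~\ref{Concluding}.

\mn
\textbf{Spread measures.}
A random subset $B$ of $X$, or its law, is \emph{$p$-spread} if $\pr(S\sub B)\le p^{|S|}$ for all $S\sub X$. Spread measures are dual to fractional covers, and what we actually prove is the following.

\begin{theorem}\label{MT}
There is a universal $K$ for which the following holds. Let $\ell\ge2$, $p>0$ and $\eps\in(0,1]$, and let $\h$ be an $\ell$-bounded hypergraph on $X$ that supports a $p$-spread probability measure. If
\[
K\eps^{-8}p\log\ell\le\sigma\le1,
\]
then, with probability at least $1-\exp[-\eps^8\sigma/(Kp)]$, the hypergraph $\h[X_\sigma]$ supports a $((1+\eps)p/\sigma)$-spread probability measure.
\end{theorem}

For fixed $\eps$, the range of $\sigma$ and the exponent in the probability are best possible up to constants. Indeed, let $\h$ consist of the transversals of $\ell$ disjoint blocks of size $1/p$, and let $\sigma\le1/2$. Then $X_\sigma$ misses a given block with probability at least $e^{-2\sigma/p}$, and for large $\ell$ it is likely to miss some block when $\sigma\le(p\log\ell)/3$.

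The proof does not use the encoding argument of \cite{ALWZ,FKNP,PP}, so it is in particular a new proof of the main theorem of~\cite{FKNP}. We allow the spread parameter to vary from point to point, and show that most of it can be moved onto a random set at almost no cost. Repeating this moves all of it.

There are two ingredients, each with a clear ancestor. The first (Lemma~\ref{Lcoupling}) couples a spread set with a product measure. It extends Talagrand's ``thinning'' conjecture \cite[Conjecture~7.8]{Tal}, which was proved by Fang and Wang~\cite{FW} following Li~\cite{Li}. The idea of playing spread against Parseval's identity comes from that line of work. What we need in addition is a coupling with many levels, which also bounds the product set from above. The second (Lemma~\ref{Ldilution}) is a variant of the hypercontractive inequalities for global functions of Keevash, Lifshitz, Long and Minzer~\cite{KLLM} and Keller, Lifshitz and Marcus~\cite{KLM}. Both ingredients are proved here in full.

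\mn
\textbf{Organisation.}
After some preliminaries, Section~\ref{prelim} deduces Theorem~\ref{main} from Theorem~\ref{MT}. The two ingredients occupy Sections~\ref{Scoupling} and~\ref{Sdilution}. They are combined in Section~\ref{SML}, and the resulting lemma is iterated in Section~\ref{SMT} to prove Theorem~\ref{MT}. Section~\ref{Applications} contains the proof of Corollary~\ref{COrtega} and some examples, and Section~\ref{Concluding} lists what is left open.

\section{Little things}\label{prelim}

\noindent
\textbf{Usage.}
Logarithms are natural and $[J]=\{1,\ldots,J\}$. For a function $w$ on $X$ we set $w^S=\prod_{x\in S}w_x$. When $w\ge0$, a random set $B$ is \emph{$w$-spread} if $\pr(S\sub B)\le w^S$ for all $S$. We write $\one_W$ for the indicator of $W$, and $\langle S\rangle$ for the collection of supersets of $S$.

We will use the following form of Hall's theorem (see~\cite{Strassen}).

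\begin{proposition}\label{Hall}
Let $\alpha,\beta$ be random variables with finite ranges, and let $\sim$ be a relation between their values. If
\[
\pr(\alpha\sim b\text{ for some }b\in\cD)\ge\pr(\beta\in\cD)
\]
for every set $\cD$ of values of $\beta$, then $\alpha$ and $\beta$ can be coupled so that $\alpha\sim\beta$ with probability $1$.\qed
\end{proposition}

\begin{obs}\label{Ocover}
Suppose $p>0$ and $g$ is a fractional cover of minimum $p$-weight, this weight being at most $1/2$. Then $g(\emptyset)=0$, and $\sum_{S\supseteq T}g(S)p^{|S|}\le p^{|T|}$ for all $T$.
\end{obs}

\begin{proof}
If $g(\emptyset)>0$, we get a lighter cover by deleting $\emptyset$ and dividing by $1-g(\emptyset)$. If the inequality fails for $T$, we get a lighter cover by giving $T$ the value $1$ and its proper supersets the value $0$.
\end{proof}

\begin{proof}[Derivation of Theorem~\ref{main} from Theorem~\ref{MT}]
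Let $p=q_f(\f)$, so that $q=p/\sigma$. Set $\eps'=\eps/100$. Taking $K$ large, we have $p\le q\le\eps'$.

We begin with \eqref{upper}. By continuity, the minimum $p$-weight of a fractional cover of $\f$ is exactly $1/2$. Linear programming duality therefore gives a measure $\nu$ of total mass $1/2$ on the minimal members of $\f$, with $\nu(\langle S\rangle)\le p^{|S|}$ for all $S$. Add to $X$ a set $D$ of $N=\lceil1/(2p)\rceil$ new points, and give each of their singletons mass $1/(2N)$. This produces a $p$-spread probability measure on an $\ell(\f)$-bounded hypergraph.

Extend $W$ to $W^+=(X\cup D)_\sigma$. By Theorem~\ref{MT} (with $\eps'$) and the Chernoff bound, the following hold outside an event of the probability allowed in \eqref{upper}: the edges contained in $W^+$ support a $((1+\eps')q)$-spread probability measure $\nu'$, and $|W^+\cap D|\le(1+\eps')\sigma N$. The new singletons then have total $\nu'$-measure at most
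\[
(1+\eps')^2pN\le(1+\eps')^2(1/2+p)\le1/2+3\eps'.
\]
So any fractional cover $g$ of $\f|_W$ with $g(\emptyset)=0$ satisfies
\[
\sum_Sg(S)((1+\eps)q)^{|S|}\ge\frac{1+\eps}{1+\eps'}\sum_Sg(S)\nu'(\langle S\rangle)\ge\frac{1+\eps}{1+\eps'}\Big(\frac12-3\eps'\Big)>\frac12 .
\]
In view of Observation~\ref{Ocover}, this gives $q_f(\f|_W)<(1+\eps)q$.

For \eqref{lower}, let $g$ be a fractional cover of $\f$ of minimum $p$-weight. Its restriction to $2^W$ is a fractional cover of $\f|_W$, whose $((1-\eps)q)$-weight is
\[
Y=\sum_{S\sub W}g(S)((1-\eps)q)^{|S|}.
\]
By Observation~\ref{Ocover}, $\E Y\le(1-\eps)/2$ and
\begin{align*}
\Var Y&\le\sum_{S\cap S'\ne\emptyset}g(S)g(S')((1-\eps)p)^{|S|+|S'|}\sigma^{-|S\cap S'|}\\
&\le\sum_Sg(S)p^{|S|}(1-\eps)^{|S|}\big((1+q)^{|S|}-1\big).
\end{align*}
Since $(1-\eps)^s((1+q)^s-1)\le qs(1-\eps/2)^s\le q/\eps$, we have $\Var Y\le q/(2\eps)$. Chebyshev's Inequality gives $\pr(Y>1/2)\le2q/\eps^3$.
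\end{proof}

\section{Deadlines}\label{Scoupling}

Let $Y$ be a finite set, $w:Y\to(0,\infty)$, and $B$ a $w$-spread random subset of $Y$. Let $\omega=(\omega_x:x\in Y)$ have independent coordinates, with $\omega_x$ supported on $[J_x]$ and taking each of these values with positive probability. We think of $\omega_x$ as the time at which $x$ arrives, and set
\[
\rho_x=\pr(\omega_x=1),\qquad\alpha_x(j)=\pr(\omega_x<j).
\]
Introduce \emph{deadlines} $t_x\in[J_x]$ and a random $R\sub Y$ with
\begin{equation}\label{deadline}
\pr(t_x\ge j)=\frac{1-\alpha_x(j)}{1-\alpha_x(j)+\alpha_x(j)/(2w_x)},\qquad\pr(x\in R)=\min\{2\rho_x,1\},
\end{equation}
where $B$, the $t_x$'s and the events $\{x\in R\}$ are mutually independent.

The next lemma says that every element of $B$ can meet its deadline. Moreover, this can be arranged so that the other first arrivals are not much more numerous than usual.

\begin{lemma}\label{Lcoupling}
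There is a coupling of $\omega$ with $(B,t,R)$ in which
\begin{equation}\label{compatible}
\omega_x\le t_x\ \text{ for all }x\in B,\qquad\text{and}\qquad\{x:\omega_x=1\}\sub B\cup R.
\end{equation}
\end{lemma}

\begin{proof}
Call $(B,t,R)$ and $\omega$ \emph{compatible} if \eqref{compatible} holds. Fix a set $\cD$ of values of $\omega$, with indicator $f$, and let $\theta$ be the probability that $(B,t,R)$ is compatible with some member of $\cD$. By Proposition~\ref{Hall} it suffices to show $\theta\ge\E f$.

Consider an auxiliary coupling of $\omega$ and $R$, independent across coordinates and independent of $(B,t)$. In it, $\omega_x=1$ implies $x\in R$, and given $\omega_x>1$ the event $\{x\in R\}$ is independent of $\omega_x$. For each value of $(B,R)$, use this coupling to define a function $h=h_{B,R}$ on $\prod_{x\in B}[J_x]$ by
\[
h(y)=\E\big[f(y,\omega_{Y\sm B})\,\big|\,R\big].
\]
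Let $\cN=\cN_{B,R}$ be the set of $z\in\prod_{x\in B}[J_x]$ that are coordinatewise at least some $y$ with $h(y)\ne0$. If $t_B\in\cN$, then $(B,t,R)$ is compatible with a member of $\cD$.

On functions $a,b:[J_x]\to\mathbb R$ define the inner product
\[
\langle a,b\rangle_x=\E a\,\E b+\frac1{2w_x}\Cov(a,b),
\]
the expectations referring to the law of $\omega_x$. Let $\langle\cdot,\cdot\rangle_B$ be the tensor product of these over $x\in B$, with norm $\|\cdot\|_B$. Note that $\langle h,1\rangle_B$ is the mean $\bar h$ of $h$ under the law of $\omega_B$.

\begin{claim}\label{C1}
For each $(B,R)$ we have $\bar h^2\le\|h\|_B^2\,\pr(t_B\in\cN)$, the probability being over $t$.
\end{claim}

\begin{proof}
Let $U_x(j)$ be the space of functions on $[J_x]$ that vanish on $[j-1]$, and write $\alpha=\alpha_x(j)$. For $a\in U_x(j)$,
\[
\langle a,\one_{\{j,\ldots,J_x\}}\rangle_x=\big(1-\alpha+\alpha/(2w_x)\big)\E a,\qquad\text{while}\qquad\langle a,1\rangle_x=\E a.
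\]
So the orthogonal projection of $1$ on $U_x(j)$ is $\one_{\{j,\ldots,J_x\}}/(1-\alpha+\alpha/(2w_x))$. Its squared norm equals its mean, which by \eqref{deadline} is $\pr(t_x\ge j)$.

Choose an orthonormal basis $e_{x,1},\ldots,e_{x,J_x}$ such that $U_x(j)$ is spanned by $\{e_{x,i}:i\ge j\}$ for each $j$. Then $\langle1,e_{x,j}\rangle_x^2=\pr(t_x=j)$, so the orthonormal products $e_z=\bigotimes_{x\in B}e_{x,z_x}$ satisfy
\[
\langle1,e_z\rangle_B^2=\pr(t_B=z).
\]
The indicator of a point $y$ lies in $\bigotimes_{x\in B}U_x(y_x)$, which is spanned by $\{e_z:z\ge y\}$. Hence $h$ is in the span of $\{e_z:z\in\cN\}$, and the claim follows from Cauchy--Schwarz.
\end{proof}

\begin{claim}\label{C2}
$\E\,\|h_{B,R}\|_B^2\le\E f^2$.
\end{claim}

\begin{proof}
Fix $B$. The map taking $f$ to $h$, viewed as a function of $y$ and $R\sm B$, is a tensor product of maps $A_x$ defined on $L^2(\omega_x)$. For $x\in B$, $A_x$ is the identity, with $\langle\cdot,\cdot\rangle_x$ on the target. For $x\notin B$, it is conditional expectation given $\one_R(x)$, with the usual $L^2$ inner product on the target.

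Each $A_x$ takes $1$ to the unit vector $1$, and takes a function $a$ of mean zero to a vector orthogonal to $1$. For $x\in B$, the squared norm of $A_xa$ is $\E a^2/(2w_x)$. For $x\notin B$ it is at most $\E a^2/2$. Indeed, writing $\rho=\rho_x$, it is zero if $\rho\ge1/2$, and otherwise equals
\[
\frac{\Cov(a,\one_R(x))^2}{2\rho(1-2\rho)}=\Big(\frac{1-2\rho}{1-\rho}\Big)^2\,\frac{\Cov(a,\one_{\{\omega_x=1\}})^2}{2\rho(1-2\rho)}\le\frac{1-2\rho}{2(1-\rho)}\,\E a^2 .
\]
Let $f=\sum_{U\sub Y}f_U$ be the orthogonal (Efron--Stein) decomposition, in which $f_U$ depends only on the coordinates in $U$ and has mean zero in each of them. Averaging first over $R$, we get
\[
\E_R\|h_{B,R}\|_B^2\le\sum_U\E f_U^2\prod_{x\in U}\Big(\frac12+\frac{\one_B(x)}{2w_x}\Big).
\]
Since $B$ is $w$-spread, the product has expectation $2^{-|U|}\sum_{S\sub U}\pr(S\sub B)/w^S\le1$.
\end{proof}

The two claims and Cauchy--Schwarz now give
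\[
\E f=\E\,\bar h_{B,R}\le\big(\E\|h_{B,R}\|_B^2\big)^{1/2}\,\pr(t_B\in\cN_{B,R})^{1/2}\le(\E f)^{1/2}\theta^{1/2},
\]
so $\theta\ge\E f$.
\end{proof}

\section{Dilution}\label{Sdilution}

Lemma~\ref{Lcoupling} matches edges to a random set $Z$. We will need to know that the distribution of these edges is not much distorted if $Z$ is confined to a typical, somewhat denser set $W$. The following lemma provides this.

\begin{lemma}\label{Ldilution}
Let $V$ be finite, $\sigma\in(0,1]$, $\delta\in(0,1/2]$ and $\gamma>0$, and suppose $\eta>0$ is small enough that $r:=\delta/(600\eta)\ge2$. Let $W=V_\sigma$, and let $Z$ be an $\eta$-random subset of $W$. If $\varphi:2^V\to[0,1]$ satisfies
\begin{equation}\label{global}
\E[\varphi(Z)\mid T\sub Z]\le3^{|T|}\gamma\qquad\text{for all }T\sub V,
\end{equation}
then $g:=\E[\varphi(Z)\mid W]$ satisfies
\[
\E\big[g\,\one_{\{g>\gamma^{1-2\delta}\}}\big]\le\gamma^{\delta r-1}\,\E g.
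\]
\end{lemma}

We begin with a moment inequality of the type introduced in~\cite{KLLM,KLM}. For a multilinear polynomial $P(z)=\sum_{S\sub V}c_Sz^S$ and $v>0$, set
\[
N_v(P)=\Big(\sum_S|c_S|^2v^{|S|}\Big)^{1/2},\qquad\partial_TP=\sum_{S\supseteq T}c_Sz^{S\sm T}.
\]

\begin{proposition}\label{Pmoment}
Let $u\in(0,1]$ and $\xi=\one_{V_u}-u$. Suppose $r\ge2$, $0<b\le1/(20r)$ and $v\ge12rub^2$. If $N_v(\partial_TP)\le5^{|T|}A$ for all $T\sub V$, then
\[
\E|P(b\xi)|^r\le A^{r-2}N_v(P)^2 .
\]
\end{proposition}

\begin{proof}
We first show that for vectors $a,c$ in a Euclidean space,
\begin{equation}\label{onevar}
\E|a+\xi_xc|^r\le\big(|a|^2+4ru|c|^2\big)^{r/2}+u(2r|c|)^r .
\end{equation}
Suppose $|c|\le|a|/r$. We may assume $|a|=1$. Then $|a+\xi_xc|^2=1+y$, where $\E y\le u|c|^2$ and $|y|\le\frac52|c||\xi_x|$. As $e^s\le1+s+s^2$ for $s\le5/4$,
\[
\E(1+y)^{r/2}\le\E e^{ry/2}\le1+2r^2u|c|^2\le(1+4ru|c|^2)^{r/2}.
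\]
Suppose instead $|c|>|a|/r$. The left side of \eqref{onevar} is at most $|a-uc|^r+u(|a|+|c|)^r$, and we have $|a-uc|^2\le|a|^2+3ru|c|^2$ and $|a|+|c|\le2r|c|$. This proves \eqref{onevar}.

Set $v_0=4rub^2$ and $\lambda=u(2rb)^r$. We claim that for every multilinear $P$ with coefficients in a Euclidean space,
\begin{equation}\label{tensor}
\E|P(b\xi)|^r\le\sum_{T\sub V}\lambda^{|T|}N_{v_0}(\partial_TP)^r.
\end{equation}
This is trivial for $V=\emptyset$. Otherwise write $P=P_0+z_xP_1$, with $P_0,P_1$ free of $z_x$, and let $Q$ be the vector-valued polynomial $(P_0,\sqrt{v_0}\,P_1)$. By \eqref{onevar},
\[
\E|P(b\xi)|^r\le\E|Q(b\xi)|^r+\lambda\,\E|P_1(b\xi)|^r.
\]
For $x\notin T$ we have $N_{v_0}(\partial_TQ)=N_{v_0}(\partial_TP)$ and $\partial_TP_1=\partial_{T\cup\{x\}}P$, so \eqref{tensor} follows by induction on $|V|$.

Finally, our hypothesis gives $N_{v_0}(\partial_TP)^r\le(5^{|T|}A)^{r-2}N_{v_0}(\partial_TP)^2$, and
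\[
5^{r-2}\lambda=4r^2ub^2(10rb)^{r-2}\le16r^22^{-r}ub^2\le8rub^2 .
\]
So the right side of \eqref{tensor} is at most
\[
A^{r-2}\sum_T(8rub^2)^{|T|}N_{v_0}(\partial_TP)^2=A^{r-2}N_{12rub^2}(P)^2\le A^{r-2}N_v(P)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Ldilution}]
Let $\rho=\eta\sigma\le1/2$, so $Z$ is distributed as $V_\rho$. Let $\zeta=\one_Z-\rho$, and write $\varphi(Z)=P(\zeta)$ with $P$ multilinear. Then $g=P(\eta(\one_W-\sigma))$. Set
\[
\theta=\delta/24,\qquad v=\theta\rho(1-\rho),\qquad A=\max_T5^{-|T|}N_v(\partial_TP).
\]
The main point is that
\begin{equation}\label{Abound}
A\le\gamma^{1-\delta}.
\end{equation}

Let $T_0$ attain the maximum, and set $Q=\partial_{T_0}P$. Then $N_v(\partial_TQ)\le5^{|T|}N_v(Q)$ for all $T$. Proposition~\ref{Pmoment}, with $u=\rho$, $b=\theta$ and exponent $1/\delta$, gives $\|Q(\theta\zeta)\|_{1/\delta}\le N_v(Q)$. By H\"older's Inequality,
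\[
N_v(Q)^2=\E[Q(\zeta)Q(\theta\zeta)]\le\|Q(\zeta)\|_{1/(1-\delta)}\,N_v(Q).
\]
Now
\[
Q(\zeta)=\sum_{T\sub T_0}(-1)^{|T_0\sm T|}\varphi((Z\sm T_0)\cup T).
\]
The function $\varphi((Z\sm T_0)\cup T)$ takes values in $[0,1]$. By \eqref{global} and $\rho\le1/2$, its mean is at most $2^{|T_0\sm T|}3^{|T|}\gamma$. Hence
\[
N_v(Q)\le\|Q(\zeta)\|_{1/(1-\delta)}\le\sum_{T\sub T_0}\big(2^{|T_0\sm T|}3^{|T|}\gamma\big)^{1-\delta}\le5^{|T_0|}\gamma^{1-\delta},
\]
which is \eqref{Abound}.

We apply Proposition~\ref{Pmoment} again, now with $u=\sigma$, $b=\eta$ and exponent $r$. This is allowed since $\eta\le1/(20r)$ and $12r\sigma\eta^2=\delta\rho/50\le v$. As $N_v(P)^2\le\E\varphi(Z)^2\le\E g$, we obtain
\[
\E g^r\le\gamma^{(1-\delta)(r-2)}\,\E g.
\]
The lemma follows, because $g\,\one_{\{g>\gamma^{1-2\delta}\}}\le\gamma^{-(1-2\delta)(r-1)}g^r$.
\end{proof}

\section{Main Lemma}\label{SML}

We now carry out one step of the transfer. In the statement, $p$ is the part of the spread parameter that has yet to be moved, and $a$ is the part that was moved earlier.

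\begin{lemma}\label{ML}
There is a universal $K_1$ for which the following holds. Let $\ell\ge2$, $\eps\in(0,1]$, $p>0$ and $a:X\to[0,\infty)$, and let $\h$ be an $\ell$-bounded hypergraph on $X$ supporting an $(a+p)$-spread probability measure. Let $W=X_\sigma$, where $K_1\eps^{-4}p\log\ell\le\sigma\le1$. Then with probability at least $1-\exp[-\eps^4\sigma/(K_1p)]$, $\h$ supports a $w'$-spread probability measure, where
\[
w'=(1+\eps)\Big(a+\frac p\sigma\one_W\Big)+\eps p.
\]
\end{lemma}

The new measure is easy to describe: choose a sparse random $Z\sub W$, and use Lemma~\ref{Lcoupling} to choose an edge for which the first arrivals are $Z$. Averaged over $W$ this does what we want. The danger is that for a particular $W$ some sets $S$ are used far too often. Lemma~\ref{Ldilution} makes this so unlikely that we can afford a union bound over all subsets of the chosen edge, and that union bound is the only source of $\log\ell$. The later arrival times serve to limit how much $Z$ can reveal about $S$, which keeps the loss $\gamma^{-2\delta}$ in Lemma~\ref{Ldilution} close to $1$ per element.

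\begin{proof}
Set
\[
L=100/\eps,\qquad\rho=Lp,\qquad\eta=\rho/\sigma,
\]
define $\delta$ by $L^{2\delta}=1+\eps/10$, and let $r=\delta/(600\eta)$ and $\Lambda=\delta r\log L$. We have $\eps/(22\log L)\le\delta\le1/2$ and $\log L\le\sqrt L$, so $\Lambda\ge\eps^{7/2}\sigma/(3\cdot10^8p)$. For large $K_1$ this gives
\begin{equation}\label{Lambda}
\Lambda\ge2\log(2000\,\ell/\eps^2)\qquad\text{and}\qquad\Lambda\ge2\eps^4\sigma/(K_1p).
\end{equation}
In particular $\delta r\ge2$, whence $r\ge2$ and $\rho\le\sigma/2\le1/2$.

\mn
\emph{Step 1: separating $a$ from $p$.}
Let $Y=X\cup X'$, where $X'$ contains a new copy $x'$ of each $x$ with $a_x>0$, and set $w_x=p$ and $w_{x'}=a_x$. Take an $(a+p)$-spread random edge of $\h$, and independently replace each of its elements $x$ by $x'$ with probability $a_x/(a_x+p)$. The result is a $w$-spread random set $B\sub Y$ of size at most $\ell$, which projects to an edge of $\h$.

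Conversely, if a random subset of $Y$ is $\tilde w$-spread, then its projection is spread with parameter $\tilde w_x+\tilde w_{x'}$ at $x$. So it is enough to find a $\tilde w$-spread probability measure on the possible values of $B$, where
\begin{equation}\label{target}
\tilde w_x=(1+\eps)\frac p\sigma\one_W(x)+\eps p\quad(x\in X),\qquad\tilde w_x=(1+\eps)w_x\quad(x\in X').
\end{equation}

\mn
\emph{Step 2: the coupling.}
For $x\in Y$, let $\omega_x$ be the positive integer-valued random variable with
\[
\pr(\omega_x\le j)=\min\{L^jw_x,1\}\qquad(j\ge1).
\]
Couple $\omega$ with $(B,t,R)$ as in Lemma~\ref{Lcoupling}. By \eqref{deadline}, $\pr(t_x\ge j)\le\pi(j)$, where
\[
\pi(1)=1\qquad\text{and}\qquad\pi(j)=2L^{1-j}\quad(j\ge2).
\]
Let $Z=\{x\in X:\omega_x=1\}$, a copy of $X_\rho$. Form $W$ from $Z$ by adding each remaining point of $X$ with probability $(\sigma-\rho)/(1-\rho)$, independently of everything else. Then $W$ is a copy of $X_\sigma$, and given $W$ the set $Z$ is an $\eta$-random subset of it.

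\mn
\emph{Step 3: patterns.}
A \emph{pattern} is a pair $(S,j)$, where $\emptyset\ne S\sub Y$ and $j=(j_x:x\in S)$ is a possible value of $\omega_S$. For a given pattern, let $\cE=\cE(S,j)$ be the event that $S\sub B$ and $\omega_S=j$, and set
\[
M=\prod_{x\in S}L^{j_x}w_x,\qquad\gamma=\prod_{x\in S}\pi(j_x)L^{-j_x}\le L^{-|S|}.
\]
Define $\varphi$ on subsets of $X\sm S$ by
\[
\varphi(Z\sm S)=M^{-1}\pr(\cE\mid Z\sm S).
\]
Since $\omega_S$ is independent of $Z\sm S$ and $\pr(\omega_S=j)\le M$, we have $0\le\varphi\le1$.

Let $T\sub X\sm S$. By \eqref{compatible} and the independence of $B$, $t$ and $R$,
\begin{align*}
\pr(\cE,\ T\sub Z)&\le\pr(S\sub B,\ t_S\ge j,\ T\sub B\cup R)\\
&\le\prod_{x\in S}\pi(j_x)\sum_{T'\sub T}\pr(S\cup T'\sub B)(2\rho)^{|T\sm T'|}\le M\gamma\,(p+2\rho)^{|T|}.
\end{align*}
As $p\le\rho$, this shows that $\varphi$ satisfies \eqref{global} on $V=X\sm S$.

Let
\[
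g=\E[\varphi(Z\sm S)\mid W\sm S]=M^{-1}\pr(\cE\mid W\sm S),
\]
and call the pattern \emph{heavy} if $g>\gamma^{1-2\delta}$. Whether this happens depends only on $W\sm S$. By Lemma~\ref{Ldilution},
\begin{equation}\label{heavy}
\pr(\cE\text{ holds and }(S,j)\text{ is heavy})=M\,\E\big[g\one_{\{g>\gamma^{1-2\delta}\}}\big]\le L^{(1-\delta r)|S|}\,\pr(\cE).
\end{equation}

\mn
\emph{Step 4: discarding heavy patterns.}
Let $\cB$ be the event that $(S,\omega_S)$ is heavy for some nonempty $S\sub B$. By \eqref{Lambda}, $L^{1-\delta r}=Le^{-\Lambda}\le1/\ell$. Summing \eqref{heavy} over all patterns therefore gives
\[
\pr(\cB)\le\E\big[(1+Le^{-\Lambda})^{|B|}\big]-1\le2\ell Le^{-\Lambda}.
\]
By Markov's Inequality and \eqref{Lambda}, the probability that $\pr(\cB\mid W)>\eps/10$ is at most
\[
(2000\,\ell/\eps^2)e^{-\Lambda}\le e^{-\Lambda/2}\le\exp[-\eps^4\sigma/(K_1p)].
\]
From now on fix a value of $W$ with $\pr(\cB\mid W)\le\eps/10$. Let $\nu$ be the law of $B$ conditioned on this value and on the failure of $\cB$.

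\mn
\emph{Step 5: $\nu$ is $\tilde w$-spread.}
Fix a pattern $(S,j)$. The event $\cE$ determines $Z\cap S$, and given $Z\cap S$ the set $W\cap S$ is independent of $(B,\omega,W\sm S)$. Also $W\cap S$ is independent of $W\sm S$. So $\pr(\cE\mid W)$ is obtained from $\pr(\cE\mid W\sm S)=Mg$ by multiplying by a likelihood ratio for each $x\in S\cap X$. This ratio is $\one_W(x)/\sigma$ if $j_x=1$, and is at most $1/(1-\rho)\le2$ if $j_x\ge2$.

It follows that if $(S,j)$ is not heavy, then $\pr(\cE\mid W)\le\prod_{x\in S}m_x(j_x)$, where
\[
m_x(1)=\begin{cases}(1+\eps/10)(p/\sigma)\one_W(x)&\text{if }x\in X,\\(1+\eps/10)\,w_x&\text{if }x\in X',\end{cases}
\]
and, for $i\ge2$,
\[
m_x(i)=2L^iw_x\big(2L^{1-2i}\big)^{1-2\delta}\le4w_xL^{1-i}(1.1)^{2i-1}.
\]
Note that $\sum_{i\ge2}m_x(i)\le6w_x/L=0.06\,\eps w_x$.

If $(S,j)$ is heavy, then $\cE(S,j)$ implies $\cB$, so heavy patterns contribute nothing to $\nu$. Thus for $S\ne\emptyset$,
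\[
\nu(\langle S\rangle)\le\frac1{1-\eps/10}\prod_{x\in S}\sum_{i\ge1}m_x(i)\le\prod_{x\in S}\frac{m_x(1)+0.06\,\eps w_x}{1-\eps/10}\le\tilde w^S,
\]
with $\tilde w$ as in \eqref{target}.
\end{proof}

\section{Proof of Theorem~\ref{MT}}\label{SMT}

Each use of Lemma~\ref{ML} shrinks the unmoved part of the spread parameter, and with it the density needed for the next use. So we can afford infinitely many rounds.

Let $\alpha=(\eps/64)^2\le2^{-12}$. For $i\ge0$ set $\eps_i=2^{-i}\alpha$, and define $p_0=p$ and $p_{i+1}=\eps_ip_i$, so that $p_i\le\alpha^ip$. Let
\[
\sigma_0=(1-\sqrt\alpha)\sigma\qquad\text{and}\qquad\sigma_i=2^{-i}\sqrt\alpha\,\sigma\quad(i\ge1).
\]
Let $W_0,W_1,\ldots$ be independent, with $W_i$ a copy of $X_{\sigma_i}$. Since $\sum_i\sigma_i=\sigma$, we may suppose that all $W_i$ are contained in a copy $W$ of $X_\sigma$. Define $a_0=0$ and
\[
a_{i+1}=(1+\eps_i)\Big(a_i+\frac{p_i}{\sigma_i}\one_{W_i}\Big).
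\]
Let $\cE_i$ be the event that $\h$ supports an $(a_i+p_i)$-spread probability measure. This event is determined by $W_0,\ldots,W_{i-1}$, and $\cE_0$ holds by hypothesis.

Set $\lambda=\alpha^4\sigma/(2K_1p)$. For large $K$ we have
\[
\lambda\ge\max\{2,\ \log\ell,\ 2\eps^8\sigma/(Kp)\}.
\]
Moreover
\[
\eps_i^4\sigma_i/(K_1p_i)\ge2^i\lambda\qquad\text{for all }i\ge0.
\]
This is clear for $i=0$, and for $i\ge1$ it follows from $2^{-5i}\alpha^{1/2-i}\ge2^{-5i}\alpha^{-i/2}\ge2^i$.

So, given any $W_0,\ldots,W_{i-1}$ for which $\cE_i$ holds, Lemma~\ref{ML} applies and shows that $\cE_{i+1}$ fails with probability at most $\exp[-2^i\lambda]$. The probability that some $\cE_i$ fails is thus at most
\[
\sum_{i\ge0}e^{-2^i\lambda}\le2e^{-\lambda}\le e^{-\lambda/2}\le\exp[-\eps^8\sigma/(Kp)].
\]

Suppose then that every $\cE_i$ holds, and let $\nu_i$ be a measure witnessing $\cE_i$. Each $a_i$ vanishes off $W$, and on $W$ is at most
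\[
\prod_{j\ge0}(1+\eps_j)\sum_{j\ge0}\frac{p_j}{\sigma_j}\le e^{2\alpha}\Big(\frac1{1-\sqrt\alpha}+\frac{2\sqrt\alpha}{1-2\alpha}\Big)\frac p\sigma\le(1+\eps)\frac p\sigma=:q.
\]
Hence $\nu_i$ is $(q\one_W+p_i)$-spread. As $\h$ is finite, a subsequence of $(\nu_i)$ converges to a probability measure $\nu$ on $\h$, and since $p_i\to0$, the limit is $(q\one_W)$-spread. In other words, $\nu$ is $q$-spread and is supported on $\h[W]$.\qed

\section{Applications}\label{Applications}

We start with the lower tail bound promised in the introduction.

\begin{proof}[Proof of Corollary~\ref{COrtega}]
Write $\tau=\tau_p(\h)$, which we may assume is positive. Let $\tau^*=\max\{1,\tau\}$ and $\sigma=C\tau^*p/q$, which is at most $1$ by hypothesis.

Let $\h^*$ be the union of $N=\lceil1/\tau\rceil$ vertex-disjoint copies of $\h$, and let $W$ be a $\sigma$-random set of its vertices. Cover weights add over the copies, so
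\[
1\le\tau_p(\h^*)=N\tau\le2\tau^*.
\]
The increasing family generated by $\h^*$ therefore has expectation-threshold at most $p$. By \eqref{rounding} and the duality used in Section~\ref{prelim}, $\h^*$ supports a $(2C'p)$-spread probability measure.

For large $C$, Theorem~\ref{MT} applies with $\eps=1$, because $q\le1/(4\log\ell)$. It shows that with probability at least $1-\exp[-2\tau^*/q]$, the hypergraph $\h^*[W]$ supports a $(q/(3\tau^*))$-spread probability measure $\nu$. Any cover $\g$ of $\h^*[W]$ by nonempty sets then satisfies
\[
\sum_{G\in\g}q^{|G|}\ge3\tau^*\sum_{G\in\g}\nu(\langle G\rangle)\ge3\tau^*>N\tau,
\]
so at least one of the $N$ restricted copies has $\tau_q>\tau$. The copies being independent,
\[
\pr\big(\tau_q(\h[X_\sigma])\le\tau\big)^N\le\exp[-2\tau^*/q]\le\exp[-N\tau/q].\qedhere
\]
\end{proof}

Since~\cite{FKNP}, many thresholds have been found by constructing a spread measure in a complete host. Theorem~\ref{MT} turns each such construction into one inside the random host, in the same range of densities. To see what this adds, note that if $\h[W]$ supports a $q$-spread measure, then for \emph{every} $c:2^W\to[0,\infty)$,
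\[
\min_{B\in\h[W]}\ \sum_{S\sub B}c(S)\le\sum_{S\sub W}c(S)q^{|S|}.
\]
The costs $c$ may be chosen with full knowledge of $W$.

Our first example is Shamir's Problem, whose threshold was determined by Johansson, Kahn and Vu~\cite{JKV}. Let $\h^k_{n,\sigma}$ be the binomial random $k$-graph on $[n]$, and let $D=\sigma\binom{n-1}{k-1}$ be its expected degree. Below, ``w.h.p.''\ means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{TShamir}
Fix $k\ge2$, and let $n$ run over multiples of $k$. If $D/\log n\to\infty$, then w.h.p.\ the least $q$ for which the perfect matchings of $\h^k_{n,\sigma}$ support a $q$-spread probability measure is $(1+o(1))e^{k-1}/D$.
\end{theorem}

\begin{proof}
Let $\Phi(m)$ be the number of perfect matchings of the complete $k$-graph on $km$ vertices, and let $\ell=n/k$. The ratio $\Phi(m)/\Phi(m-1)=\binom{km-1}{k-1}$ increases with $m$, so $\Phi(\ell-s)/\Phi(\ell)\le\Phi(\ell)^{-s/\ell}$ for $0\le s\le\ell$. Thus a uniform perfect matching of the complete $k$-graph is $p$-spread, where
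\[
p=\Phi(\ell)^{-1/\ell}\sim(k-1)!\,(e/n)^{k-1}.
\]
Since $p/\sigma\sim e^{k-1}/D$, the upper bound follows from Theorem~\ref{MT}, with $\eps$ tending slowly to $0$.

For the lower bound, a $q$-spread measure on $\ell$-sets has at least $q^{-\ell}$ sets in its support. By Markov's Inequality, $\h^k_{n,\sigma}$ w.h.p.\ has at most $n(\sigma/p)^\ell$ perfect matchings.
\end{proof}

\noindent
For comparison, \eqref{old} gives only $O(\log n/D)$.

We mention two more examples, in which $K$ denotes a sufficiently large constant. The copies in $K_n$ of a spanning tree of maximum degree $d$ support an $O(d/n)$-spread measure \cite[Section~7]{FKNP}. So for $\sigma\ge Kd\log n/n$, its copies in $G_{n,\sigma}$ w.h.p.\ support an $O(d/(\sigma n))$-spread measure. Similarly, Keevash~\cite{Keevash} and Jain and Pham~\cite{JP} constructed $O(1/n)$-spread measures on Latin squares of order $n$, viewed as subsets of $[n]^3$. So for $\sigma\ge K\log n/n$, the Latin squares inside a $\sigma$-random subset of $[n]^3$ w.h.p.\ support an $O(1/(\sigma n))$-spread measure. In both cases (with $d$ fixed in the first) the order of the spread is optimal, as one sees by summing the probabilities of single elements.

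\section{Concluding remarks}\label{Concluding}

We end with three questions that the present argument does not answer.

\mn
\textbf{A.}
The main one is Conjecture~\ref{Ortega} for large $\tau_p(\h)$. Here spread measures no longer suffice as certificates, because integral and fractional cover weights can be far apart. For instance, if $\h$ consists of all $\ell$-subsets of $X$ and $p|X|\gg\ell$, then $\tau_p(\h)$ has order $p|X|$, while there is a fractional cover of $p$-weight $p|X|/\ell$.

\mn
\textbf{B.}
We have not tried to optimise the factor $\eps^{-8}$. In the transversal example following Theorem~\ref{MT}, each block must retain nearly its expected share of points, which suggests that $\eps^{-2}$ is the truth.

\mn
\textbf{C.}
By \eqref{rounding}, Theorem~\ref{main} determines the integral expectation-threshold $q(\f|_W)$ up to a constant factor. Is it also true that $q(\f|_W)\sim q(\f)/\sigma$ in probability when $\sigma\gg q(\f)\log\ell(\f)$?

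\end{document}
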